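\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{cond}{Conditions}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\alv}{\boldsymbol{\alpha}}
\newcommand{\bev}{\boldsymbol{\beta}}
\newcommand{\one}{\mathbf{1}}

\title[A quadric in dense variables without major arcs]
 {On a diagonal quadric in dense variables, without major arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

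\begin{document}

\begin{abstract}
We give a short proof of Keil's density theorem for a translation invariant
system of one linear and one diagonal quadratic equation in $s \geq 7$
variables, with the exponent $1/15$ replaced by $1/7$. The restriction estimate
behind the theorem is deduced from the divisor bound by a single change of
variables, which we find with the pigeonhole principle.
No major or minor arcs appear.
\end{abstract}

\maketitle

\section{Introduction} \label{sec-intro}

When the solutions of a diophantine system are preserved by translations and
dilations, the system looks the same on every arithmetic progression.
Roth \cite{Roth} used this symmetry to find three-term progressions in dense
sets of integers. Smith \cite{Smith} carried the method over to the system
\begin{equation} \label{eq-sys}
\begin{split}
\lambda_1 x_1^2 + \ldots + \lambda_s x_s^2 &= 0, \\
\lambda_1 x_1 + \ldots + \lambda_s x_s &= 0
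\end{split}
\end{equation}
with $\lambda_i \in \Z$ and $s \geq 9$. Keil \cite{Keil} reached seven
variables by means of a restriction estimate, whose proof fills much of his
paper. The point of this note is that the same symmetry also proves the
restriction estimate. We work under Keil's hypotheses.

\begin{cond}\ \\
(i) $\lambda_1 + \ldots + \lambda_s = 0$,\\
(ii) $s \geq 7$ and no $\lambda_i$ is zero,\\
(iii) at least two of the $\lambda_i$ are positive and at least two are negative.
\end{cond}

A solution of \eqref{eq-sys} is \emph{trivial} if two of its coordinates
are equal.

\begin{thm} \label{thm-main}
Suppose that (i)--(iii) hold and that $N \geq 3$. If every solution of
\eqref{eq-sys} with all $x_i$ in $\A \subset \{1,\ldots,N\}$ is trivial, then
\[
|\A| \leq CN(\log\log N)^{-1/7},
\]
where $C$ depends only on the coefficients $\lambda_i$.
\end{thm}

This contains \cite[Theorem 1.1]{Keil}, where the exponent is $1/15$.
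We keep the density increment argument of that paper and replace the proofs of
its two main inputs. The first input is an $L^p$-bound for quadratic exponential
sums with bounded weights, for $p>6$. We obtain it by splitting the sum into
residue classes to one well-chosen modulus. The second is a lower bound for the
number of all solutions in $\{1,\ldots,N\}$. We construct these solutions
directly, so there is no singular series or singular integral to study.

Before giving details we describe the related work. The $L^p$-bound is due to
Bourgain \cite{Bour}. His proof, those of Hu and Li \cite{HuLi} and Keil
\cite{Keil}, and the general $\epsilon$-removal method of Henriot and Hughes
\cite{HH} rest on a major and minor arc analysis of Weyl sums, combined with an
argument of Tomas--Stein type. Deng, Fan, Guo, Guo and Luo \cite{DFGGL} recently
proved a much stronger weak-type estimate at $p=6$ by a $3$-adic high-low method.

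Theorem \ref{thm-main} is not the best known bound for \eqref{eq-sys}.
Henriot \cite{Hen} reached density $(\log N)^{-c}$ by adding an energy increment
argument to Bourgain's estimate. Once one non-trivial integer solution is known,
one can also appeal to the deep recent bounds in Szemer\'edi's theorem
\cite{LSS}, \cite{OAI}. Chow, Prendiville and Vazquez \cite{CPV} count the
solutions in a dense set by arithmetic regularity and the circle method.
Our aim is a complete proof that needs none of this machinery.

\section{Notation and remarks} \label{sec-not}

Let $[N] = \{1,\ldots,N\}$, $\T = \R/\Z$ and $e(x) = \exp(2\pi i x)$, and let
$\|x\|$ be the distance from $x$ to $\Z$. Implied constants may depend on the
$\lambda_i$ and on any parameter shown as a subscript. A statement involving
$\epsilon$ is asserted for every $\epsilon>0$. The letter $\ell$ denotes a prime.
For $g:[N] \to \C$ and $\alv = (\alpha_1,\alpha_2) \in \T^2$ put
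\[
V_g(\alv) = \sum_{n \in [N]} g(n)\, e(\alpha_2 n^2 + \alpha_1 n).
\]
We write $V$ when $g=1$, and $V_{\A}$ when $g$ is the indicator function
$1_{\A}$. If $\A$ has density $\delta = |\A|/N$, its balanced function is
$f = 1_{\A} - \delta$. The restriction estimate reads as follows.

\begin{thm} \label{thm-res}
If $p>6$ and $|g| \leq 1$, then
\[
\int_{\T^2} |V_g(\alv)|^p \,d\alv \ll_p N^{p-3}.
\]
\end{thm}

Here is the idea of our proof. At $p=6$ the divisor bound gives this estimate
with a loss of $N^{\epsilon}$. On a residue class modulo $d$ the sum has length
about $N/d$, so the loss is only $(N/d)^{\epsilon}$. Adding up the $d$ classes
by the triangle inequality is wasteful on the whole torus. It costs nothing,
however, on a set where the corresponding rescaling of $\T^2$ is injective.
For a union of $R$ boxes of size $N^{-1} \times N^{-2}$ we find such a $d$ with
$N/d \ll R^8$. The loss becomes $R^{\epsilon}$, which is harmless for $p>6$.

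Besides the divisor bound, Chebyshev's estimate for primes and Dirichlet's
approximation theorem, we quote two classical results.

\emph{Meyer's theorem} \cite[Ch.~IV, \S 3.2]{Serre}: a non-degenerate indefinite
quadratic form over $\Q$ in at least five variables has a non-zero rational zero.

\emph{Heilbronn's theorem} \cite{Heil}: for $\alpha \in \R$ and $Q \in \N$ there
is a $q \in [Q]$ with $\|\alpha q^2\| \ll_{\epsilon} Q^{-1/2+\epsilon}$,
uniformly in $\alpha$.

Both are also used in \cite{Keil}, the first in its local form.

\begin{remark}
Section \ref{sec-proof} and the appendix follow the corresponding arguments of
\cite{Keil}, which go back to Roth \cite{Roth} and Gowers \cite{Gow}.
Lemma \ref{lem-six} is well known (see \cite{Bour}), and Section \ref{sec-sol}
uses only standard facts about quadratic forms. Rescaling on residue classes is
familiar from work on Vinogradov's mean value theorem, such as \cite{Woo}, and
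appears in \cite{DFGGL} for powers of $3$. Removing an $\epsilon$ through an
estimate on unions of few boxes has a Euclidean precedent in Tao's work
\cite{Tao}. The step we believe to be new is the choice of the modulus in
Lemma \ref{lem-mod}, together with its use in Proposition \ref{prop-loc}.
\end{remark}

\section{Proof of Theorem \ref{thm-main}} \label{sec-proof}

Let $Z(N)$ and $Z_{\A}(N)$ count the solutions of \eqref{eq-sys} in $[N]^s$ and
in $\A^s$. In this section we take for granted Theorem \ref{thm-res}, the bound
$Z(N) \gg N^{s-3}$ of Proposition \ref{prop-low}, and Lemma \ref{lem-inc}.
All three are proved afterwards. Note that $\alv \mapsto \lambda_i \alv$
preserves the measure on $\T^2$, since $\lambda_i \neq 0$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
We may assume that $\delta = |\A|/N$ is positive. By orthogonality, the number
of solutions in $[N]^s$ with $x_i = x_j$ for a given pair $i \neq j$ is
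\[
\int_{\T^2} V((\lambda_i+\lambda_j)\alv) \prod_{k \neq i,j} V(\lambda_k \alv)\,d\alv.
\]
Keep five of the factors $V(\lambda_k\alv)$ and bound the other $s-6$ factors
by $N$. As $\A$ carries only trivial solutions, H\"older's inequality and
Theorem \ref{thm-res} give
\begin{equation} \label{eq-triv}
Z_{\A}(N) \ll N^{s-6} \Big(\int_{\T^2} |V(\alv)|^7 \,d\alv\Big)^{5/7}
\ll N^{s-3-1/7}.
\end{equation}

Define $\eta$ by $\max_{\alv} |V_f(\alv)| = \eta N$. Since
$V_{\A} - \delta V = V_f$, telescoping yields
\[
Z_{\A}(N) - \delta^s Z(N) = \sum_{k=1}^s \int_{\T^2} V_f(\lambda_k\alv)
\prod_{i<k} \delta V(\lambda_i\alv) \prod_{i>k} V_{\A}(\lambda_i\alv) \,d\alv.
\]
In each integral use $|V_f| \leq (\eta N)^{7/8}|V_f|^{1/8}$, and bound $s-7$ of
the other factors by $\delta N$. There remain $|V_f|^{1/8}$ and six full factors,
all with weights bounded by one. Their product has integral $O(N^{25/8})$, by
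H\"older's inequality and Theorem \ref{thm-res} with $p = 49/8$. Hence
\[
Z_{\A}(N) - \delta^s Z(N) \ll \eta^{7/8}\delta^{s-7}N^{s-3}.
\]
Together with \eqref{eq-triv} and Proposition \ref{prop-low}, this shows that
\begin{equation} \label{eq-eta}
\delta^s \ll \eta^{7/8}\delta^{s-7} + N^{-1/7}.
\end{equation}

Suppose that $N \geq (2/\delta)^B$, where $B$ is large in terms of the
$\lambda_i$. Then \eqref{eq-eta} forces $\eta \gg \delta^8$.
Lemma \ref{lem-inc} now supplies a progression of length $N_1 \geq N^{1/25}$ on
which $\A$ has density $\delta_1 \geq \delta + c\delta^8$, where $c>0$ depends
only on the $\lambda_i$. Map this progression affinely onto $[N_1]$. By
condition (i) we obtain a subset of $[N_1]$ of density $\delta_1$ which again
carries only trivial solutions.

Repeat this step as long as the current length $N_k$ and density $\delta_k$
satisfy $N_k \geq (2/\delta_k)^B$. The density doubles within $O(\delta^{-7})$
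steps, doubles again within $O((2\delta)^{-7})$ further steps, and so on. It
cannot exceed one, so the process stops at some $k \ll \delta^{-7}$. Then
\[
N^{25^{-k}} \leq N_k < (2/\delta)^B,
\]
and taking logarithms twice gives $\log\log N \ll \delta^{-7}$.
\end{proof}

\section{Two lemmata} \label{sec-lem}

We begin with the sixth moment on the whole torus.

\begin{lem} \label{lem-six}
If $|g| \leq 1$, then
$\int_{\T^2} |V_g(\alv)|^6 \,d\alv \ll_{\epsilon} N^{3+\epsilon}$.
\end{lem}

\begin{proof}
By orthogonality the integral is at most the number of $\xv,\yv \in [N]^3$ with
\[
x_1 - x_2 + x_3 = y_1 - y_2 + y_3, \qquad
x_1^2 - x_2^2 + x_3^2 = y_1^2 - y_2^2 + y_3^2.
\]
Subtracting the second equation from the square of the first, we find
\[
(x_1-x_2)(x_3-x_2) = (y_1-y_2)(y_3-y_2).
\]
There are $O(N^2)$ choices for the four brackets for which both sides vanish.
By the divisor bound there are $O_{\epsilon}(N^{2+\epsilon})$ other choices.
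The brackets and $x_2$ determine $\xv$, and then $\yv$ through the linear
equation.
\end{proof}

By a \emph{box} we mean a set $I_1 \times I_2 \subset \T^2$, where $I_j$ is an
arc of length $N^{-j}$. The next lemma selects the modulus.

\begin{lem} \label{lem-mod}
Let $E$ be a union of $R \geq 1$ boxes. There is a $d \in [N]$ with
$N/d \ll R^8$ such that, for all $\alv,\bev \in E$ and $j \in \{1,2\}$,
\begin{equation} \label{eq-inj}
d^j\alpha_j = d^j\beta_j \text{ in } \T
\quad \Longrightarrow \quad \alpha_j = \beta_j \text{ in } \T.
\end{equation}
\end{lem}

\begin{proof}
The set $\Delta_j = \{\alpha_j - \beta_j : \alv,\bev \in E\}$ is a union of
$R^2$ arcs of length at most $2N^{-j}$. Write
$G(m) = \{\gamma \in \T : m\gamma = 0\}$. Then \eqref{eq-inj} says that
\[
\Delta_j \cap G(d^j) = \{0\} \qquad (j=1,2).
\]
This holds for $d=1$. Let $d$ be the largest element of $[N]$ for which it
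holds, and let $Y$ be the $(2R^2+1)$-th prime. By Chebyshev's estimate
$Y \ll R^4$, so it suffices to show that $N/d \leq 2Y^2$. We may assume that
$dY \leq N$.

By maximality, every prime $\ell \leq Y$ gives us an index $j$ and a non-zero
point $\gamma_{\ell} \in \Delta_j \cap G((d\ell)^j)$. There are $2R^2+1$ primes
and only $2R^2$ arcs. So two primes $\ell \neq \ell'$ have the same index $j$,
with $\gamma_{\ell}$ and $\gamma_{\ell'}$ in the same arc of $\Delta_j$. These
two points are distinct, because $G((d\ell)^j) \cap G((d\ell')^j) = G(d^j)$
contains no non-zero point of $\Delta_j$. Both lie in $G((d\ell\ell')^j)$, and
therefore
\[
(d\ell\ell')^{-j} \leq \|\gamma_{\ell} - \gamma_{\ell'}\| \leq 2N^{-j}.
\]
Thus $N/d \leq 2\ell\ell' \leq 2Y^2$.
\end{proof}

\section{Rescaling and proof of Theorem \ref{thm-res}} \label{sec-res}

The two lemmata combine to give a sixth moment estimate in which the loss
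depends only on the number of boxes.

\begin{prop} \label{prop-loc}
If $E$ is a union of $R \geq 1$ boxes and $|g| \leq 1$, then
\[
\int_E |V_g(\alv)|^6 \,d\alv \ll_{\epsilon} R^{\epsilon}N^3.
\]
\end{prop}

\begin{proof}
Take $d$ from Lemma \ref{lem-mod} and put $M = \lceil N/d \rceil$, so that
$dM \leq 2N$ and $M \ll R^8$. Extend $g$ by zero and write $n = dm - r$ with
$m \in [M]$ and $0 \leq r < d$. Expanding the phase in $m$, we get
\[
|V_g(\alv)| \leq \sum_{r=0}^{d-1} |W_r(T_r\alv)|,
\]
where
\[
W_r(\bev) = \sum_{m \in [M]} g(dm-r)\, e(\beta_2m^2 + \beta_1m), \qquad
T_r\alv = (d\alpha_1 - 2dr\alpha_2,\; d^2\alpha_2).
\]
The map $T_r:\T^2 \to \T^2$ is injective on $E$. Indeed, if $T_r\alv = T_r\bev$
with $\alv,\bev \in E$, the second coordinate and \eqref{eq-inj} give
$\alpha_2 = \beta_2$. The first coordinate then gives $d\alpha_1 = d\beta_1$,
and so $\alpha_1 = \beta_1$. The Jacobian of $T_r$ is $d^3$. Changing variables
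and applying Lemma \ref{lem-six} with $M$ in place of $N$, we obtain
\[
\int_E |W_r(T_r\alv)|^6 \,d\alv = d^{-3}\int_{T_rE} |W_r(\bev)|^6 \,d\bev
\ll_{\epsilon} d^{-3}M^{3+\epsilon}.
\]
By H\"older's inequality,
\[
\int_E |V_g(\alv)|^6 \,d\alv
\leq d^5 \sum_{r=0}^{d-1} \int_E |W_r(T_r\alv)|^6 \,d\alv
\ll_{\epsilon} (dM)^3M^{\epsilon} \ll_{\epsilon} N^3R^{8\epsilon}.
\]
Now replace $\epsilon$ by $\epsilon/8$.
\end{proof}

We use the proposition twice, first to show that the large values of $V_g$
occupy few boxes and then to integrate over those boxes.

\begin{proof}[Proof of Theorem \ref{thm-res}]
Partition $\T^2$ into a grid of $N^3$ boxes. For $0 < \theta \leq 1$, let
$E_{\theta}$ be the union of those that contain a point with
$|V_g| \geq \theta N$. Suppose that there are $R \geq 1$ of them. We have
$|\partial V_g/\partial\alpha_j| \leq 2\pi N^{j+1}$. Hence each of these boxes
contains a rectangle with sides $\theta N^{-1}/(8\pi)$ and
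$\theta N^{-2}/(8\pi)$ on which $|V_g| \geq \theta N/2$.
Proposition \ref{prop-loc} with $\epsilon = 1/2$ gives
\[
R\,\theta^8N^3 \ll \int_{E_{\theta}} |V_g(\alv)|^6 \,d\alv \ll R^{1/2}N^3,
\]
so that $R \ll \theta^{-16}$. A second application, with $\epsilon = (p-6)/32$,
shows that
\[
\int_{E_{\theta}} |V_g(\alv)|^6 \,d\alv \ll_p \theta^{-(p-6)/2}N^3.
\]
This also holds if $E_{\theta}$ is empty. The points with
$\theta N \leq |V_g| \leq 2\theta N$ therefore contribute
$O_p(\theta^{(p-6)/2}N^{p-3})$ to the $p$-th moment. Since $|V_g| \leq N$,
summing over $\theta = 1/2, 1/4, 1/8, \ldots$ completes the proof.
\end{proof}

\section{Constructing integer solutions of the system} \label{sec-sol}

This is the only section in which condition (iii) is used.

\begin{prop} \label{prop-low}
Under conditions (i)--(iii) we have $Z(N) \gg N^{s-3}$.
\end{prop}

A linear change of variables reduces \eqref{eq-sys} to an equation
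$uv + F(\wv) = 0$. Its solutions come from the following lemma, which we prove
after the proposition.

\begin{lem} \label{lem-cong}
Let $F(\wv) = a_1w_1^2 + \ldots + a_nw_n^2$ with $n \geq 3$ and non-zero
integers $a_i$. Let $\rho(u)$ be the number of $\wv \in [u]^n$ with
$u \mid F(\wv)$. Then $\sum_{u \leq X} \rho(u) \gg_F X^n$ for all
sufficiently large $X$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop-low}]
The vector $\one = (1,\ldots,1)$ is a solution, so we may assume that $N$ is
large. Equip $\Q^s$ with the non-degenerate form
$\langle \xv,\yv \rangle = \sum_i \lambda_ix_iy_i$. The system reads
$\langle \xv,\xv \rangle = \langle \xv,\one \rangle = 0$.

In a non-degenerate space, every non-zero isotropic vector lies in a hyperbolic
plane, that is, a plane spanned by two isotropic vectors with non-zero product
\cite[Ch.~IV, \S 1.3]{Serre}. Such a plane has signature $(1,1)$ and is an
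orthogonal direct summand. By (i) we can split off a hyperbolic plane containing
$\one$. Its complement has dimension $s-2 \geq 5$ and is indefinite by (iii).
By Meyer's theorem this complement contains a second hyperbolic plane, spanned
by isotropic vectors $\bv,\bv' \in \Z^s$. Let $\cv_1,\ldots,\cv_n \in \Z^s$ be
an orthogonal basis of the orthogonal complement of the two planes, where
$n = s-4 \geq 3$.

Put $\kappa = 2\langle \bv,\bv' \rangle$. After multiplying each $\cv_i$ by
$\kappa$, we have $\langle \cv_i,\cv_i \rangle = \kappa a_i$ with non-zero
integers $a_i$. With $F$ as in Lemma \ref{lem-cong}, the vector
$\yv = u\bv + v\bv' + \sum_i w_i\cv_i$ satisfies
\[
\langle \yv,\one \rangle = 0, \qquad
\langle \yv,\yv \rangle = \kappa\,(uv + F(\wv)).
\]
The lemma provides $\gg X^n$ pairs $(u,\wv)$ with $1 \leq u \leq X$ and
$\wv \in [u]^n$ for which $v = -F(\wv)/u$ is an integer. Here $|v| \ll u$, so
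each pair gives an integer solution $\yv$ with coordinates $O(X)$. Take $X$ to
be a small constant multiple of $N$, so that these coordinates are at most $N/3$
in absolute value. Then $t\one + \yv$ is a solution in $[N]^s$ for every integer
$t$ with $N/3 < t \leq 2N/3$. The vectors $\one,\bv,\bv',\cv_1,\ldots,\cv_n$ are
linearly independent, so all these solutions are distinct. Hence
$Z(N) \gg N^{n+1} = N^{s-3}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-cong}]
Let $D = 2|a_1 \cdots a_n|$ and work modulo a prime $\ell \nmid D$. Each of
$a_1z_1^2$ and $-a_3 - a_2z_2^2$ takes $(\ell+1)/2$ values, so $F$ has a zero
$\zv = (z_1,z_2,1,0,\ldots,0)$. The linear form
$\Lambda(\wv) = \sum_i a_iz_iw_i$ is not identically zero, it vanishes at $\zv$,
and
\[
F(\wv + t\zv) \equiv F(\wv) + 2t\Lambda(\wv) \pmod{\ell}.
\]
The $\ell^n - \ell^{n-1}$ points with $\Lambda(\wv) \not\equiv 0$ thus fall into
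lines parallel to $\zv$, and each line contains exactly one zero of $F$. This
gives $\rho(\ell) \geq \ell^{n-1}(1-1/\ell)$. For $u$ coprime to $D$ it follows
that
\begin{equation} \label{eq-rho}
\frac{\rho(u)}{u^{n-1}} \geq 1 - \sum_{\ell \mid u} \frac{1}{\ell}
- \sum_{\ell^2 \mid u} 1.
\end{equation}
Indeed, for squarefree $u$ the left side is at least
$\prod_{\ell \mid u}(1-1/\ell)$ by the Chinese remainder theorem, and for other
$u$ the right side is negative.

Sum \eqref{eq-rho} over the integers $u \equiv 1 \pmod{D}$ in $(X/2,X]$. There
are $X/(2D) + O(1)$ of them, all odd, and at most $X/(2Dm) + 1$ are divisible by
any given $m$. The sum is therefore at least
\[
\frac{X}{2D}\Big(1 - 2\sum_{\ell \geq 3} \frac{1}{\ell^2}\Big) - O(X^{1/2}).
\]
This is $\gg_F X$ for large $X$, because
$\sum_{\ell \geq 3} \ell^{-2} < \pi^2/8 - 1 < 1/4$. As every $u$ in the sum
exceeds $X/2$, the lemma follows.
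\end{proof}

\appendix

\section{From a large exponential sum to a denser progression} \label{sec-inc}

For completeness we include the standard linearisation argument; compare
\cite{Gow} and \cite[Appendix B]{Keil}.

\begin{lem} \label{lem-inc}
Let $\A \subset [N]$ have density $\delta$ and balanced function $f$, and put
$L = \lfloor N^{1/24} \rfloor$. If $|V_f(\alv)| \geq \eta N$ for some $\alv$,
then there is an arithmetic progression $P \subset [N]$ with $|P| \geq L$ and
\[
|\A \cap P| \geq \big(\delta + \eta/2 - O(1/L)\big)|P|.
\]
\end{lem}

\begin{proof}
For $q,K \in \N$, an interval of at least $qK$ integers can be partitioned into
progressions of difference $q$ with lengths in $[K,2K)$. We use this twice.

Write $\phi(n) = \alpha_2n^2 + \alpha_1n$. Heilbronn's theorem with
$\epsilon = 1/6$ gives a $q \leq L^{21}$ with $\|\alpha_2q^2\| \ll L^{-7}$.
Since $qL^3 \leq N$, we can partition $[N]$ into progressions
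$\{m + qk : 0 \leq k < K'\}$ with $L^3 \leq K' < 2L^3$. On such a progression
\[
\phi(m+qk) \equiv \phi(m) + \beta k + O(1/L) \pmod{1},
\]
where $\beta = q(\alpha_1 + 2m\alpha_2)$. By Dirichlet's theorem there is an
$r \in [L^2]$ with $\|r\beta\| \leq L^{-2}$. Since $rL \leq K'$, we can
partition the range of $k$ into progressions of difference $r$ with lengths in
$[L,2L)$. On each of these, $\beta k$ varies by $O(1/L)$ modulo one.

We have now partitioned $[N]$ into progressions $P$ of length at least $L$ on
which $e(\phi(n))$ is constant up to $O(1/L)$. Let $\sigma$ be the largest of
the averages of $f$ over these progressions. As $f$ has sum zero, we have
$\sigma \geq 0$ and
\begin{align*}
\eta N &\leq \sum_P \Big|\sum_{n \in P} f(n)\Big| + O(N/L) \\
&= 2\sum_P \max\Big\{0, \sum_{n \in P} f(n)\Big\} + O(N/L)
\leq 2\sigma N + O(N/L).
\end{align*}
A progression on which the average is $\sigma$ has the required property.
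\end{proof}

\end{document}
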